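\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\Re}{\mathop{\rm{Re}}}
\newcommand{\tr}{\mathop{\rm{tr}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\ess}[1]{\|#1\|_{\mathrm{ess}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Local synthesis of ambiguity functions]{On the local synthesis of ambiguity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest volume of a symmetric region of phase space on which the ambiguity function of a signal can be prescribed at will. It equals $2$ in every dimension and is attained by a box with its centre removed. We also characterise the open zero sets of ambiguity functions that are relatively compact in such a box: the elementary necessary conditions are sufficient. In particular, holes surrounding the origin do occur. The proofs use a pulse train with rare sign changes, at which the linearised problem takes an algebraic form.
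\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background and purpose}

The \textit{ambiguity function} $A(f)$ of a signal $f\in L^2(\R^d)$ records the correlations of $f$ with its translates in time and frequency. Since the work of P.~M.~Woodward \cite{Woodward}, a basic problem in radar theory has been to find signals whose ambiguity function has a given shape. On the whole phase space $\R^{2d}$ this \textit{synthesis problem} is heavily overdetermined, and C.~H.~Wilcox \cite{Wilcox} and S.~M.~Sussman \cite{Sussman} treated it by least squares approximation. Restrictions persist on bounded regions. R.~Price and E.~M.~Hofstetter \cite{PH} showed for $d=1$ that a symmetric convex region on which $A(f)$ reduces to an arbitrarily narrow central peak has area at most $4$.

Exact prescription was recently studied by J.~de Dios Pont, P.~Jaming, L.~Liehr and M.~A.~Taylor \cite{DJLT}, in connection with phase retrieval. They ask which open sets are \textit{holes}, that is, occur as the interior of the zero set of some $A(f)$. A hole is necessarily symmetric and regular open, and its closure avoids the origin. They prove that every bounded regular open set, once shrunk enough near a point $a\neq0$, forms a hole together with its reflection \cite[Theorem~1.2]{DJLT}. They also prove that certain annuli centred at the origin are not even contained in a hole \cite[Theorem~1.3]{DJLT}.

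The present article answers their question inside a fixed region, namely the box
\[Q=(-1,1)\times\left(-\tfrac12,\tfrac12\right)^{2d-1}\]
of volume $2$, or any symplectic image of it. For sets that are relatively compact in $Q$, the three necessary conditions above are sufficient (Theorem~\ref{holes}). This contains \cite[Theorem~1.2]{DJLT} and also produces annular holes. Behind it lies a stronger fact: on compact subsets of $Q\setminus\{0\}$, every function with the symmetry and the local regularity of an ambiguity function is the restriction of one. No symmetric open set of volume greater than $2$ has this property (Theorem~\ref{synthesis}). We do not describe all holes of large volume, and we do not decide whether every shape of volume less than $2$ allows free prescription.

Theorem~\ref{synthesis} may be viewed as a quadratic counterpart of the area threshold $1$ for the identification of time-varying channels, predicted by Kailath and Bello and established in \cite{KP,PW}. We borrow from \cite{PW} the use of periodically weighted pulse trains to reduce a linear problem to finite matrices. The difficulty specific to our problem is that the train must have an ambiguity function vanishing on the region, while the differential of $A$ at this train is onto. The Dirac comb has the first property on $Q\setminus\{0\}$ but not the second. We show that changing its sign at rare intervals restores the second. The upper bound combines a covering argument with an eigenvalue count in the manner of H.~J.~Landau \cite{Landau}.

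\subsection*{Outline}
Section~\ref{setting} contains the notations and a localisation estimate. In Section~\ref{trains} we introduce the pulse train and solve the linearised problem in Proposition~\ref{inverse}. Section~\ref{nonlinear} passes to the quadratic problem and to signals of finite energy, and determines the critical volume in Theorem~\ref{synthesis}. Holes are studied in Section~\ref{zero}, whose main result is Theorem~\ref{holes}.

\section{Setting and notations}\label{setting}

\subsection{Phase space}

The standard facts recalled in this section can be found in \cite{Folland,Grochenig}. Points of $\R^{2d}$ are written $z=(x,\omega)$, and $\sigma(z,z')=\omega\cdot x'-x\cdot\omega'$. The long side of $Q$ is in the direction of $x_1$. A set $F$ is \emph{symmetric} if $F=-F$. The operators
\[\rho(z)f(t)=e^{2i\pi\omega\cdot(t-x/2)}f(t-x)\]
satisfy
\begin{equation}\label{weyl}\rho(z)\rho(z')=e^{i\pi\sigma(z,z')}\rho(z+z').\end{equation}
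Inner products are linear in the first variable. We let
\[A(u,v)(z)=\scal{u}{\rho(z)v}=\int_{\R^d}u\left(t+\frac x2\right)\overline{v\left(t-\frac x2\right)}e^{-2i\pi\omega\cdot t}\,dt\]
and $A(u)=A(u,u)$. Being a partial Fourier transform of $u\otimes\bar v$ in suitable coordinates, $A(u,v)$ is defined for tempered distributions. If $e^*(z)=\overline{e(-z)}$, then $A(v,u)=A(u,v)^*$. We call $e$ \emph{Hermitian} if $e^*=e$. The metaplectic representation shows that the set of functions $A(f)$, $f\in L^2(\R^d)$, is invariant under $\Sp(2d,\R)$.

The \emph{symplectic Fourier transform}
\[\F e(w)=\int_{\R^{2d}}e(z)\exp\left(2i\pi\sigma(z,w)\right)dz\]
is an involution. It exchanges products with convolutions, and Hermitian distributions with real ones. Real-valued Lebesgue spaces on $\R^{2d}$ are denoted by $L^1_\R$ and $L^\infty_\R$.

\subsection{Localisation}

Let $g(t)=2^{d/4}e^{-\pi|t|^2}$, $g_w=\rho(w)g$ and $Vu(w)=\scal{u}{g_w}$. The map $V$ is an isometry on $L^2(\R^d)$, and $u=\int Vu(w)g_w\,dw$ weakly for every tempered distribution $u$. Let $\B$ be the Banach space of those $u$ for which
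\[\|u\|_\B=\|Vu\|_\infty<\infty.\]
Throughout, $p(w)=(1+|w|)^{-4d-4}$, so that $p*p\leq Cp$.

For $\chi\in C_c^\infty(\R^{2d})$, we define
\[B^\chi(u,v)=\F\left(\chi A(u,v)\right)\qquad\text{and}\qquad P^\chi r=\F(\chi\F r)=(\F\chi)*r.\]
If $\chi$ is real and even, then $B^\chi(v,u)=\overline{B^\chi(u,v)}$ and $P^\chi$ preserves real functions.

\begin{lemma}\label{kernel}
There is a kernel $K$ with $|K(w,w_1,w_2)|\leq C_\chi\,p(w-w_1)p(w-w_2)$ such that, if $u=\int a(w)g_w\,dw$ and $v=\int b(w)g_w\,dw$ with $a$ and $b$ bounded, then
\[B^\chi(u,v)(w)=\iint K(w,w_1,w_2)a(w_1)\overline{b(w_2)}\,dw_1\,dw_2.\]
In particular, for $u,v\in\B$,
\begin{equation}\label{local}|B^\chi(u,v)|\leq C_\chi\,(p*|Vu|)\,(p*|Vv|).\end{equation}
\end{lemma}

\begin{proof}
Take $K(w,w_1,w_2)=B^\chi(g_{w_1},g_{w_2})(w)$. By~(\ref{weyl}),
\[A(g_{w_1},g_{w_2})(z)=e^{i\pi\sigma(w_1,w_2)}e^{-i\pi\sigma(z,w_1+w_2)}e^{-\pi|z-w_1+w_2|^2/2}.\]
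On the support of $\chi$, every derivative of the last factor decreases rapidly in $w_1-w_2$. Integration by parts shows that $K$ decreases rapidly in the pair $\left(w_1-w_2,\,w-\frac{w_1+w_2}{2}\right)$, hence the bound. The integral formula follows by sesquilinearity and weak continuity.
\end{proof}

\subsection{Free sets}

If $f\in L^2(\R^d)$ and $\chi$ is real and even, then~(\ref{local}) shows that $\chi A(f)\in\F L^1_\R$. On any compact set, $A(f)$ therefore agrees with an element of $\F L^1_\R$. We are interested in the regions where this is the only constraint.

\begin{definition}
A symmetric open set $U\subset\R^{2d}$ is \emph{free} if, for every compact $F\subset U$ and every $e\in\F L^1_\R$, there is $f\in L^2(\R^d)$ such that $A(f)=e$ on $F$.
\end{definition}

The data allowed on $F$ include all smooth Hermitian functions. A free set cannot contain the origin, since $A(f)(0)\geq0$.

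\section{Pulse trains and the linearised problem}\label{trains}

\subsection{A train with rare sign changes}

Fix an integer $L\geq10$. For $n\in\Z$, let
\[c_n=(-1)^{\lfloor(n-1)/L\rfloor}\qquad\text{and}\qquad\kappa_n=c_nc_{n+1}.\]
Then $c_{n+L}=-c_n$. Moreover $\kappa_n=-1$ if $L$ divides $n$, and $\kappa_n=1$ otherwise. We set
\[\theta=\sum_{n\in\Z^d}c_{n_1}\delta_n\in\B,\qquad\Gamma=\Z^d\times\left(\tfrac1L\Z\times\Z^{d-1}\right),\qquad Q_L=\left(1-\tfrac8L\right)\overline Q.\]

For $x\in\R^d/\Z^d$, consider the trains $\sum_nu_n\delta_{n+x}$ whose coefficient sequence is a finite linear combination of characters of $\Z^d$. The mean value of $u_n\overline{v_n}$ over $\Z^d$ defines an inner product $[u,v]$ on this space. Since
\begin{equation}\label{shift}\rho(x,\omega)\delta_t=e^{2i\pi\omega\cdot(t+x/2)}\delta_{t+x},\end{equation}
the operators $\rho(z)$ map these spaces isometrically onto one another.

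One has $A(\delta_n,\delta_{n-j})(x,\omega)=\delta_j(x)e^{-2i\pi\omega\cdot(n-j/2)}$, and $c_{n_1}c_{n_1-j_1}$ is $L$-periodic in $n_1$. Poisson's formula therefore gives
\begin{equation}\label{Atheta}A(\theta)=\sum_{\gamma\in\Gamma}\alpha(\gamma)\delta_\gamma,\qquad\alpha(\gamma)=[\theta,\rho(\gamma)\theta].\end{equation}
A point of $\Gamma\cap Q$ has the form $(0,\omega)$, and $\alpha(0,\omega)$ is the mean value of $e^{-2i\pi\omega\cdot n}$. It follows that
\begin{equation}\label{clear}A(\theta)=0\quad\text{on }Q\setminus\{0\}.\end{equation}

\subsection{Independent sets}

\begin{definition}
A finite subset $S$ of a coset of $\Gamma$ is \emph{independent} if the relations $T\theta=T^*\theta=0$, where
\[T=\sum_{s\in S}a_s\rho(s)\qquad\text{and}\qquad T^*=\sum_{s\in S}\overline{a_s}\rho(-s),\]
imply that all the complex coefficients $a_s$ vanish.
\end{definition}

\begin{lemma}\label{indep}
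For every $z\in\R^{2d}$, the set $S_z=(z+\Gamma)\cap Q_L$ is independent.
\end{lemma}

\begin{proof}
The points of $S_z$ all have the same coordinates $(x_k,\omega_k)$ for $k\geq2$. Since $\theta$ and $\rho(s)$ are tensor products, we may assume that $d=1$.

Let $\omega_0$ be the second coordinate of $z$. There is $x\in[0,1)$ such that every point of $S_z$ has first coordinate $x$ or $x-1$. Put
\[\varphi(t)=\sum_\omega\varphi_\omega e^{2i\pi\omega t},\qquad\psi(t)=\sum_\omega\psi_\omega e^{2i\pi\omega t},\]
where $\varphi_\omega=a_{(x,\omega)}$ and $\psi_\omega=a_{(x-1,\omega)}$, missing coefficients being zero. The frequencies lie in $\omega_0+\frac1L\Z$ and satisfy $|\omega|\leq\frac12-\frac4L$. Thus they are distinct modulo $1$, and they miss seven consecutive classes of $\left(\omega_0+\frac1L\Z\right)/\Z$, which we call the \emph{gap}.

Using~(\ref{shift}), compute the mass of $T\theta$ at $n+x$ and the conjugate of the mass of $T^*\theta$ at $n-x$, and multiply both by $c_n$. We obtain, for $n\in\Z$,
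\begin{align}
\varphi\left(n+\tfrac x2\right)+\kappa_n\,\psi\left(n+\tfrac{1+x}2\right)&=0,\label{eq1}\\
\varphi\left(n-\tfrac x2\right)+\kappa_{n-1}\,\psi\left(n-\tfrac{1+x}2\right)&=0.\label{eq2}
\end{align}
Let $\xi$ be in the gap. After multiplication by $e^{-2i\pi\xi n}$, the left-hand sides are $L$-periodic. As $\kappa_n=1-2\cdot\mathbf{1}_{L\Z}(n)$, their mean values are
\begin{equation}\label{gap}-\tfrac2L\,\psi\left(\tfrac{1+x}2\right)\qquad\text{and}\qquad-\tfrac2L\,e^{-2i\pi\xi}\,\psi\left(\tfrac{1-x}2\right).\end{equation}
Hence $\psi$ vanishes at $\frac{1\pm x}2$, and therefore on $\frac{1\pm x}2+L\Z$. The factors $\kappa_n$ and $\kappa_{n-1}$ may now be erased from~(\ref{eq1}) and~(\ref{eq2}). Separating frequencies gives
\begin{equation}\label{sine}\varphi_\omega=-e^{i\pi\omega}\psi_\omega=-e^{-i\pi\omega}\psi_\omega.\end{equation}
Thus $\psi_\omega=0$ for $\omega\neq0$. The function $\psi$ is constant and has a zero, so $\psi=0$, and then $\varphi=0$.
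\end{proof}

Call $z\in\R^{2d}$ \emph{generic} if $1$ and the coordinates of $z$ are linearly independent over $\Q$. The following complement will be used in Section~\ref{zero}.

\begin{lemma}\label{extra}
If $z$ is generic, then $S_z\cup\{z\}$ is independent.
\end{lemma}

\begin{proof}
Suppose the contrary. By Lemma~\ref{indep}, $z\notin S_z$ and there is a relation in which $\rho(z)$ has coefficient $1$. Clearly $S_z$ is not empty. Keep the notations of the previous proof, and write the coordinates $(x_1,\omega_1)$ of $z$ as $(x+j,\omega_0)$ with $j\in\Z$. The other coordinates of $z$ differ by integers from those of the points of $S_z$, which only contributes constant phases. Equations~(\ref{eq1}) and~(\ref{eq2}) therefore hold with right-hand sides
\[\beta\,b_n\,e^{2i\pi\omega_0n}\qquad\text{and}\qquad\beta'\,b_{n+j}\,e^{2i\pi\omega_0n},\]
where $|\beta|=|\beta'|=1$ and $b_n=c_nc_{n-j}$.

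We first show that $j\equiv0$ or $j\equiv-1$ modulo $L$. Let $\hat b(\zeta)$ be the mean value of $b_ne^{-2i\pi\zeta n}$. By~(\ref{gap}), both
\[\hat b(\xi-\omega_0)\qquad\text{and}\qquad e^{2i\pi(j+1)\xi}\,\hat b(\xi-\omega_0)\]
are constant as $\xi$ runs through the gap. If they are not zero, then $L$ divides $j+1$. Otherwise $\hat b(k/L)=0$ for two consecutive integers $k$ not divisible by $L$. Let $l\in\{0,\ldots,L-1\}$ be the residue of $j$. Up to a global sign, $b_n$ equals $-1$ on the residues $1,\ldots,l$ and $1$ on the others, so that
\[\left|\hat b\left(\tfrac kL\right)\right|=\frac{2\,|\sin(\pi kl/L)|}{L\,|\sin(\pi k/L)|}.\]
Hence $L$ divides $kl$ for two consecutive values of $k$, and $l=0$.

If $j\equiv0$, then $b$ is constant. Applying~(\ref{gap}) to a class $\xi\neq\omega_0$ of the gap gives $\psi\left(\frac{1\pm x}2\right)=0$, and the factors $\kappa$ can be erased as before. Then~(\ref{sine}) holds for all $\omega\not\equiv\omega_0$ modulo $1$. These frequencies are irrational, so $\varphi_\omega=\psi_\omega=0$. Each of $\varphi$ and $\psi$ is thus a multiple of a single exponential, and $\psi=0$ because it has a zero.

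If $j\equiv-1$, then $b_n=\pm\kappa_n$ and $b_{n+j}=\pm\kappa_{n-1}$. Multiply the two equations by $\kappa_n$ and $\kappa_{n-1}$ respectively. The same argument gives $\varphi\left(\frac x2\right)=\varphi\left(1-\frac x2\right)=0$, and shows that $\varphi=0$ and that $\psi_\omega=0$ for $\omega\not\equiv\omega_0$.

In both cases $T=\rho(z)+a\rho(s)$, where $\lambda=z-s$ is a non-zero element of $\Z^{2d}$ whose first coordinate is divisible by $L$. By~(\ref{shift}), $\rho(\lambda)\theta=\rho(-\lambda)\theta=\epsilon\theta$ with $\epsilon=\pm1$. By~(\ref{weyl}), the relations $T\theta=T^*\theta=0$ then read
\[a=-\epsilon\,e^{-i\pi\sigma(s,\lambda)}=\bar a.\]
Hence $\sigma(z,\lambda)=\sigma(s,\lambda)$ is an integer, which contradicts genericity.
\end{proof}

\subsection{An algebraic right inverse}

For a compactly supported distribution $\eta$, let $\rho(\eta)\theta=\int\eta(y)\rho(y)\theta\,dy$. If $\eta$ is Hermitian, then~(\ref{weyl}) and~(\ref{Atheta}) give
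\begin{equation}\label{linear}A(\rho(\eta)\theta,\theta)+A(\theta,\rho(\eta)\theta)=\G\eta,\end{equation}
where
\[\G\eta(z)=\sum_{\gamma\in\Gamma}2\alpha(\gamma)\cos\left(\pi\sigma(z,\gamma)\right)\eta(z-\gamma).\]
The operator $\G$ commutes with $\eta\mapsto\eta^*$. It acts on each coset of $\Gamma$ through the matrix
\begin{align*}G(s,s')&=2\alpha(s-s')\cos\left(\pi\sigma(s,s')\right)\\&=[\rho(s')\theta,\rho(s)\theta]+[\rho(-s)\theta,\rho(-s')\theta].\end{align*}
Since $\sum G(s,s')a_{s'}\overline{a_s}=[T\theta,T\theta]+[T^*\theta,T^*\theta]$, this matrix is positive definite on every independent set.

We shall also need the following estimate, where $C$ depends only on a compact set containing the support of $\eta$:
\begin{equation}\label{Veta}|V(\rho(\eta)\theta)|\leq C\,p*|\F\eta|.\end{equation}
Indeed, (\ref{weyl}) gives $V(\rho(\eta)\theta)(w)=\F(k_w\eta)(w)$ with $k_w(y)=\scal{\rho(-w)\theta}{\rho(-y)g}$. The trains $\rho(-w)\theta$ have unimodular coefficients, so each derivative of $k_w$ is locally bounded, uniformly in $w$. After multiplying $k_w$ by a fixed cutoff equal to $1$ near the compact set, we have $|\F k_w|\leq Cp$, hence~(\ref{Veta}).

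\begin{proposition}\label{inverse}
There is a real linear map $R:L^\infty_\R\to\B$ such that $|V(Rr)|\leq C\,p*|r|$ and
\[A(Rr,\theta)+A(\theta,Rr)=\F r\quad\text{on }\left(1-\tfrac9L\right)Q.\]
\end{proposition}

\begin{proof}
Choose an even smooth function $\tau$ with values in $[0,1]$, supported in $Q_L$ and equal to $1$ on $\left(1-\frac9L\right)Q$. Let
\[\mathcal{M}=\tau\G\tau+1-\tau^2.\]
On the coset $z+\Gamma$, this operator is a matrix depending smoothly on $z$. It equals the identity outside the finite block indexed by $S_z$, and it is positive definite by Lemma~\ref{indep}. By Cramer's rule, $\mathcal{M}$ has an inverse of the form
\[\mathcal{M}^{-1}\eta(z)=\eta(z)+\sum_{\gamma\in\Gamma\cap(Q_L-Q_L)}n_\gamma(z)\eta(z-\gamma),\qquad n_\gamma\in C_c^\infty(\R^{2d}).\]
This inverse acts on distributions and commutes with $\eta\mapsto\eta^*$.

Put $\eta=\tau\mathcal{M}^{-1}(\tau\F r)$ and $Rr=\rho(\eta)\theta$. Then $\eta$ is Hermitian, and $\G\eta=\F r$ on any open set where $\tau=1$. The stated identity follows from~(\ref{linear}). Finally, $\eta$ is a finite sum of translates of $\F r$ multiplied by fixed test functions. Thus $|\F\eta|\leq C\,p*|r|$, and~(\ref{Veta}) gives the estimate.
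\end{proof}

\section{Synthesis with finite energy}\label{nonlinear}

\subsection{Envelopes}

\begin{definition}
Let $0<\delta\leq1$. A \emph{$\delta$-envelope} is a positive function $m\in L^2(\R^{2d})$ such that
\[m(w')\leq(1+\delta|w-w'|)^{d+1}m(w)\quad\text{for all }w,w'.\]
\end{definition}

Envelopes are continuous and bounded. For $u\in\B$, the signal
\[E_mu=\int m(w)Vu(w)g_w\,dw\]
belongs to $L^2(\R^d)$, with norm at most $\|m\|_2\|u\|_\B$. We define
\[B_m^\chi(u,v)=m^{-2}B^\chi(E_mu,E_mv)\qquad\text{and}\qquad P^\chi_mr=m^{-2}P^\chi(m^2r).\]

\begin{lemma}\label{slow}
Let $m$ be a $\delta$-envelope, $u,v\in\B$ and $r\in L^\infty_\R$. Then
\[\|(B_m^\chi-B^\chi)(u,v)\|_\infty\leq C\delta\|u\|_\B\|v\|_\B,\qquad\|(P_m^\chi-P^\chi)r\|_\infty\leq C\delta\|r\|_\infty,\]
where $C$ depends only on $\chi$. If $m(w)=(1+\delta|w|)^{-d-1}$, then both functions tend to $0$ at infinity.
\end{lemma}

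\begin{proof}
The two differences have kernels
\[K(w,w_1,w_2)\left(\frac{m(w_1)m(w_2)}{m(w)^2}-1\right)\quad\text{and}\quad\F\chi(w-w_1)\left(\frac{m(w_1)^2}{m(w)^2}-1\right).\]
The bounds follow from Lemma~\ref{kernel} and from the inequality
\[\left|\frac{m(w')}{m(w)}-1\right|\leq\delta\,(1+|w-w'|)^{d+1}.\]
For the particular envelope, $m(w+y)/m(w)\to1$ as $|w|\to\infty$ for each $y$, and dominated convergence applies.
\end{proof}

\subsection{The quadratic equation}\label{equation}

Let $F\subset Q\setminus\{0\}$ be compact. Choose $L$ so large that $F\subset\left(1-\frac9L\right)Q$, and a real even function $\chi\in C_c^\infty\left(\left(1-\frac9L\right)Q\setminus\{0\}\right)$ equal to $1$ on $F$. We drop the superscript for this cutoff. By~(\ref{clear}) and Proposition~\ref{inverse},
\begin{equation}\label{two}B(\theta,\theta)=0\qquad\text{and}\qquad2\Re B(Rr,\theta)=Pr.\end{equation}
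Given an envelope $m$ and parameters $h\in\B$ and $\nu\in L^\infty_\R$, consider the following equation in $r\in L^\infty_\R$:
\begin{equation}\label{main}B_m(u,u)+r-P_mr=\nu,\qquad u=\theta+h+Rr.\tag{$\dag$}\end{equation}

\begin{proposition}\label{solve}
For every $\varrho>0$ there is $\delta\in(0,1]$ with the following property. If $m$ is a $\delta$-envelope, $\|h\|_\B<\delta$ and $\|\nu\|_\infty<\delta$, then~(\ref{main}) has a solution with $\|r\|_\infty\leq\varrho$ that depends real-analytically on $(h,\nu)$. The signal $f=E_mu\in L^2(\R^d)$ satisfies
\[A(f)=\F(m^2\nu)\quad\text{on }F.\]
\end{proposition}

\begin{proof}
By~(\ref{two}), the equation reads $r=\nu-\Psi(h,r)$, where
\begin{equation}\label{Psi}\begin{split}\Psi(h,r)={}&2\Re B(h,\theta)+B(h+Rr,h+Rr)\\&+(B_m-B)(u,u)+(P-P_m)r.\end{split}\end{equation}
By~(\ref{local}) and Lemma~\ref{slow}, there is $C_1\geq1$, independent of $m$ and $\delta$, such that
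\[\|\Psi(h,0)\|_\infty\leq C_1(\|h\|_\B+\delta),\qquad\|\partial_r\Psi(h,r)\|\leq C_1(\|h\|_\B+\|r\|_\infty+\delta)\]
when $h$ and $r$ have norm at most $1$. We may assume that $\varrho\leq1/(6C_1)$, and we take $\delta=\varrho/(6C_1)$. On the ball of radius $\varrho$, the map $r\mapsto\nu-\Psi(h,r)$ is then $\frac12$-Lipschitz, and its value at $0$ has norm less than $\varrho/2$. It therefore has a unique fixed point, which lies in the interior of the ball. Since $\Psi$ is a continuous real polynomial map, the implicit function theorem gives analyticity.

Finally, multiply~(\ref{main}) by $m^2$ and apply $\F$. We obtain the identity between continuous functions
\[\chi A(f)+(1-\chi)\F(m^2r)=\F(m^2\nu),\]
and $\chi=1$ on $F$.
\end{proof}

\subsection{The critical volume}

\begin{theorem}\label{synthesis}
In every dimension $d\geq1$, the largest volume of a free set is $2$. More precisely:
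\begin{enumerate}
\item the set $Q\setminus\{0\}$ is free, and so are its images under $\Sp(2d,\R)$;
\item every free set has volume at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
By symplectic invariance it is enough to treat $Q\setminus\{0\}$. Let $F$ be a compact subset of it and $e=\F\mu$ with $\mu\in L^1_\R$. If $\mu=0$, take $f=0$. Otherwise, let $\delta$ be given by Proposition~\ref{solve} and put
\[m(w)^2=M\int(1+\delta|w-y|)^{-2d-2}|\mu(y)|\,dy.\]
For any $M>0$ this defines a $\delta$-envelope, and
\[|P\mu|\leq C\,p*|\mu|\leq CM^{-1}m^2.\]
For large $M$, the proposition applies to $h=0$ and $\nu=m^{-2}P\mu$. It provides $f\in L^2(\R^d)$ with $A(f)=\F P\mu=\chi e=e$ on $F$.
\end{proof}

\begin{proof}[Proof of (2)]
Suppose that $U$ is free and has volume greater than $2$. Then $U_+=U\cap\{x_1>0\}$ contains disjoint closed cubes $\Delta_1,\ldots,\Delta_J$, parallel to the axes and of the same side $\ell$, whose total volume $v=J\ell^{2d}$ exceeds $1$. Choose real functions $\phi_j\in C_c^\infty(U_+)$ with disjoint supports such that
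\[\sum_{k\in\ell\Z^{2d}}\phi_j(z+k)^2=\ell^{-2d}.\]
They are obtained by normalising bump functions that are positive on $\Delta_j$. The functions $\phi_j(z)e^{-2i\pi\sigma(z,w)}$, indexed by $(j,w)\in I=\{1,\ldots,J\}\times\ell^{-1}\Z^{2d}$, are then orthonormal. The coefficients of $A(f)$ in this system are
\[q(f)_{j,w}=B^{\phi_j}(f,f)(w).\]
For $X\subset\ell^{-1}\Z^{2d}$, the estimate~(\ref{local}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}\sum_{j,\,w\in X}|B^{\phi_j}(f,f')(w)|\leq C\,N_X(f)N_X(f'),\end{equation}
where
\[N_X(f)^2=\int|Vf(y)|^2\sum_{w\in X}p(w-y)\,dy\leq C\|f\|_2^2.\]
In particular $q$ maps $L^2(\R^d)$ into the complex space $\ell^1(I)$.

This map is onto. Indeed, for $a\in\ell^1(I)$, let $e=\sum a_{j,w}\phi_j\exp(-2i\pi\sigma(\cdot,w))$. Then $e+e^*\in\F L^1_\R$, and any $f$ with $A(f)=e+e^*$ on the supports of the $\phi_j$ satisfies $q(f)=a$. By homogeneity and Baire's theorem, the closure of the image under $q$ of the unit ball contains a ball of some radius $r_0>0$.

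We now count dimensions. Let $X$ be the set of points of $\ell^{-1}\Z^{2d}$ in the centred cube of side $t$. Let $q_t(f)$ consist of the coordinates of $q(f)$ with $w\in X$. Their number is $k_t=(v+o(1))t^{2d}$ as $t\to\infty$. Let $W$ be the centred cube of side $t+\sqrt t$ and
\[H=\int_W\scal{\,\cdot\,}{g_w}g_w\,dw.\]
Then $0\leq H\leq1$. Since $\sum_{w\in X}p(w-y)$ tends to $0$ uniformly for $y\notin W$,
\begin{equation}\label{NX}N_X(f)^2\leq C\scal{Hf}{f}+o(1)\|f\|_2^2.\end{equation}
Moreover,
\[\tr H=|W|\qquad\text{and}\qquad\tr H^2=\iint_{W\times W}e^{-\pi|w-w'|^2}\,dw\,dw'=(1-o(1))|W|.\]
Fix $\varepsilon\in(0,1)$, and let $\Pi$ be the spectral projection of $H$ for the eigenvalues greater than $\varepsilon^2$. Its rank satisfies
\[n_t\leq\tr H+\varepsilon^{-2}\tr(H-H^2)=(1+o(1))t^{2d}.\]

The unit ball of the range of $\Pi$ has an $\varepsilon$-net with at most $(3/\varepsilon)^{2n_t}$ points. If $\|f\|_2\leq1$, choose $f'$ in this net with $\|\Pi f-f'\|_2\leq\varepsilon$. Then $\scal{H(f-f')}{f-f'}\leq2\varepsilon^2$. For large $t$, (\ref{CS}) and~(\ref{NX}) yield
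\[\|q_t(f)-q_t(f')\|_{\ell^1}\leq C_2\varepsilon,\]
with $C_2$ independent of $\varepsilon$, $t$ and $f$. A ball of radius $r_0$ in a normed space of real dimension $2k_t$ is thus covered by $(3/\varepsilon)^{2n_t}$ closed balls of radius $C_2\varepsilon$. Comparing volumes and letting $t\to\infty$, we find
\[v\log\frac{r_0}{C_2\varepsilon}\leq\log\frac3\varepsilon.\]
Since $v>1$, this fails for small $\varepsilon$.
\end{proof}

\section{Open zero sets}\label{zero}

For $f\in L^2(\R^d)\setminus\{0\}$, let $\mathcal{Z}(f)$ be the interior of the zero set of $A(f)$. It is symmetric, it is the interior of its closure, and this closure does not contain the origin.

\subsection{Holes in a box}

Theorem~\ref{synthesis} controls $A(f)$ on compact subsets of $Q\setminus\{0\}$. To realise a hole exactly, we must also prevent $A(f)$ from vanishing on any ball elsewhere in phase space. This is the purpose of Lemma~\ref{extra} and of the parameter $h$.

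\begin{theorem}\label{holes}
Let $\Omega$ be an open set whose closure is contained in $Q$, or in an image of $Q$ under $\Sp(2d,\R)$. The following are equivalent:
\begin{enumerate}
\item $\Omega=\mathcal{Z}(f)$ for some $f\in L^2(\R^d)\setminus\{0\}$;
\item $\Omega$ is symmetric, $\Omega$ is the interior of $\overline\Omega$, and $0\notin\overline\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the sufficiency of \textit{(2)} needs proof, and we may assume that $F=\overline\Omega$ lies in $Q\setminus\{0\}$. We use the notations of Paragraph~\ref{equation} and the seminorms
\[\ess{r}=\lim_{N\to\infty}\|r\,\mathbf{1}_{|w|>N}\|_\infty,\qquad\ess{u}=\ess{Vu}\quad(u\in\B).\]
Convolution by $p$ is bounded for the first seminorm. By~(\ref{local}) and Proposition~\ref{inverse}, so are $R$ and all the forms $B^{\chi'}$, $\chi'\in C_c^\infty(\R^{2d})$. In particular
\begin{equation}\label{essB}\ess{B(h+Rr,h+Rr)}\leq C_3\left(\ess{h}^2+\ess{r}^2\right),\end{equation}
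where $C_3$ depends only on $L$ and $\chi$. Apply Proposition~\ref{solve} with $\varrho=1/(2C_3)$, and fix $m(w)=(1+\delta|w|)^{-d-1}$. Let
\[\mathcal{N}=\left\{\nu\in L^\infty_\R\;\middle|\;\F(m^2\nu)=0\text{ on }F\right\},\]
which is a closed subspace of $L^\infty_\R$. Let $\mathcal{O}$ be the product of the open balls of radius $\delta$ in $\B$ and $\mathcal{N}$. Each $(h,\nu)\in\mathcal{O}$ provides a signal $f$ with $A(f)=0$ on $F$, and $A(f)(z)$ is real-analytic on $\mathcal{O}$ for every $z$.

\emph{We claim that, for each open ball $D$ disjoint from $F$, one of these signals is such that $A(f)$ does not vanish identically on $D$.}

Choose a generic point $z\in D$ and put $S=S_z\cup\{z\}$. By Lemma~\ref{extra}, the matrix $G$ is invertible on $S$. Let $(a_s)_{s\in S}$ be the vector that it maps to the indicator function of $z$, and set
\[\eta=\sum_{s\in S}\left(a_s\delta_s+\overline{a_s}\delta_{-s}\right),\qquad h_0=\rho(\eta)\theta\in\B.\]
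The cosets $\Gamma$, $z+\Gamma$ and $-z+\Gamma$ are distinct. The measure $\G\eta$ is carried by the last two, and it coincides with $\delta_z+\delta_{-z}$ on $Q_L\cup\{\pm z\}$. Choose a real even function $\chi_0\in C_c^\infty(D\cup-D)$ that equals $1$ at $\pm z$ and vanishes at all other points of the three cosets. With $c(w)=2\cos(2\pi\sigma(z,w))$, formulas~(\ref{Atheta}) and~(\ref{linear}) give
\begin{gather*}2\Re B(h_0,\theta)=\chi(z)c,\qquad2\Re B^{\chi_0}(h_0,\theta)=c,\\B^{\chi_0}(\theta,\theta)=0,\qquad P^{\chi_0}c=c.\end{gather*}
Put $\nu_0=\chi(z)P_m^{\chi_0}c$. It belongs to $\mathcal{N}$ because $\chi_0$ vanishes on $F$, and $\ess{\nu_0-\chi(z)c}=0$ by Lemma~\ref{slow}.

For small $t>0$, let $r$, $u$ and $f$ correspond to the parameter $(th_0,t\nu_0)\in\mathcal{O}$. The last two terms of~(\ref{Psi}) tend to $0$ at infinity, and so does the difference between $t\nu_0$ and the first term. By~(\ref{essB}),
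\[\ess{r}\leq C_3\left(t^2\ess{h_0}^2+\varrho\ess{r}\right),\]
hence $\ess{r}=O(t^2)$. Expanding $B^{\chi_0}(u,u)$ with $u=\theta+th_0+Rr$ and using Lemma~\ref{slow} again, we find
\[\ess{B_m^{\chi_0}(u,u)-tc}=O(t^2).\]
Since $\ess{c}=2$, the function $B^{\chi_0}_m(u,u)=m^{-2}\F(\chi_0A(f))$ is not zero for small $t$. Thus $A(f)$ does not vanish identically on $D\cup-D$. As it is Hermitian, the claim follows.

The set of parameters for which $A(f)$ vanishes on $D$ is closed in $\mathcal{O}$. By the claim, analyticity and the connectedness of $\mathcal{O}$, it has empty interior. Let $D$ run through the balls with rational centre and radius that are disjoint from $F$. Baire's theorem provides a parameter for which $A(f)$ vanishes identically on none of them. Then $f\neq0$ and $\mathcal{Z}(f)\subset F$. Since $A(f)=0$ on $F$, the set $\mathcal{Z}(f)$ is the interior of $F$, which is $\Omega$.
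\end{proof}

\begin{remark}
Every non-zero point lies in a symplectic image of $Q$, so Theorem~\ref{holes} implies \cite[Theorem~1.2]{DJLT}. For $d=1$ these images are the centred parallelograms of area $2$. In particular the annulus $\{r_1<|z|<r_2\}$ is a hole whenever $0<r_1<r_2<1/\sqrt2$. In any dimension, the same holds for $0<r_1<r_2<1/2$. By \cite[Theorem~1.1]{DJLT}, a window $f$ with $\mathcal{Z}(f)$ bounded does phase retrieval, meaning that the modulus of the short-time Fourier transform with window $f$ determines every signal up to a phase. This applies to all the signals obtained above.
\end{remark}

\subsection{Sets of arbitrary shape}

If one only asks that a set be contained in a hole, the shape is irrelevant below the critical volume. The proof is the Minkowski--Hlawka argument, which was applied to symplectic lattices by Buser and Sarnak \cite{BS}.

\begin{proposition}\label{anyshape}
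Every compact symmetric set $F\subset\R^{2d}\setminus\{0\}$ of volume less than $2$ is contained in $\mathcal{Z}(f)$ for some $f\in L^2(\R^d)\setminus\{0\}$.
\end{proposition}

\begin{proof}
Equip $\Sp(2d,\R)/\Sp(2d,\Z)$ with its invariant probability measure. By Siegel's mean value formula for the symplectic group \cite{MS}, the mean number of non-zero points of the lattice $M\Z^{2d}$ in $F$ is the volume of $F$. The number of such points is even, so it vanishes for some $M$. By symplectic invariance we may assume that $F\cap\Z^{2d}=\emptyset$.

Let $\theta_0=\sum_{n\in\Z^d}\delta_n$ and $f=\rho(\eta)\theta_0$, where $\eta\neq0$ is smooth and supported in the centred ball of radius $\varepsilon<\frac12$. The estimate~(\ref{Veta}) also holds for $\theta_0$, so $f\in L^2(\R^d)$. As in~(\ref{Atheta}), $A(\theta_0)$ is a measure on $\Z^{2d}$ with mass $1$ at the origin. By~(\ref{weyl}), $A(f,\theta_0)=\eta$ on the centred ball of radius $\frac12$, so $f\neq0$. Moreover $A(f)$ is supported within distance $2\varepsilon$ of $\Z^{2d}$. For small $\varepsilon$ it vanishes in a neighbourhood of $F$.
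\end{proof}

\subsection{Perspectives}

Proposition~\ref{anyshape} suggests that every symmetric open subset of $\R^{2d}\setminus\{0\}$ of volume at most $2$ might be free, in which case freeness would be characterised by volume alone. We have not proved this. The shape of $Q$ enters Theorem~\ref{synthesis} only through~(\ref{clear}) and Lemma~\ref{indep}, so it would suffice to find, for each compact subset of such a set, a periodic train with the two corresponding properties.

\end{document}
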